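\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathsf{A}}
\newcommand{\blg}{\mathsf{B}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mathsf{k}}}}
\newcommand{\tot}{\mathsf{T}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
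\newcommand{\algten}{\mathbin{\underline{\otimes}}}
\newcommand{\matten}{\mathbin{\otimes_{\mathrm{m}}}}
\newcommand{\haaten}{\mathbin{\otimes_{\mathrm{h}}}}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\jt}{\widetilde{\jmath}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}{\mathbb{S}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Feynman--Kac perturbation on $C^*$~algebras:\\[0.5ex]
the cocycle property and multiplicativity}\\[2ex]
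{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
The Feynman--Kac perturbation of a quantum stochastic flow on a
$C^*$~algebra is shown to be a Markovian cocycle on the same algebra,
provided that the flow has a $C_0$ vacuum semigroup and the multiplier
generators satisfy a column condition, which is vacuous for
finite-dimensional noise. Neither a generator for the flow nor a core
is required. When the flow has a generator, the perturbed equation
holds strongly without any separability assumption. In contrast, the
usual unitarity conditions need not make the perturbed cocycle
multiplicative. We give a sufficient condition for multiplicativity,
using the Haagerup tensor product, and deduce that quantum exclusion
processes with bounded total rates are $*$-homomorphic, with no
assumption of symmetry or finite range.
\end{abstract}

\section{Introduction}

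Accardi \cite{Acc78} recognised that the Feynman--Kac formula is an
instance of perturbation by a cocycle, and that in this form it makes
sense on non-commutative algebras. In the version due to Evans and
Hudson \cite{EvH90}, one starts from a flow $j$ on an algebra
$\alg \subseteq B(\ini)$, solves the multiplier equation
\begin{equation}\label{eqn:mult}
X^F_0 = I \qquad \text{and} \qquad
\rd X^F_t = \jt_t(F) \wt{X}^F_t \std\Lambda_t,
\end{equation}
and sets
\begin{equation}\label{eqn:k}
k_t(x) := (X^F_t)^* j_t(x) X^G_t \qquad (x \in \alg).
\end{equation}
One expects $k$ to be a Markovian cocycle on $\alg$. One also expects
it to be $*$-homomorphic when $F = G$ and $q(F) = q(F^*) = 0$, where
$q(F) := F + F^* + F^* \Delta F$; these are the unitarity conditions of
Hudson and Parthasarathy \cite{HuP84}. Flows with bounded generators
were treated in \cite{EvH90, DaS92, GLW01}, and the theory for normal
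flows on von~Neumann algebras was developed in \cite{BLS14}.

For flows on $C^*$~algebras with unbounded generators, the best result
known to us is that of Belton and Wills \cite[Theorem~4.26]{BeW24}.
Assuming that the liftings $\jt_t$ respect certain products, they show
that $k$ satisfies the expected quantum stochastic differential
equation (QSDE), weakly in general and strongly if the initial and
multiplicity spaces are separable. To conclude that $k$ is a cocycle
they need more: each of the perturbed semigroup generators must be
known to exist and to have a core inside the domain of the free
generator \cite[Theorem~3.15 and Remark~4.30]{BeW24}. Multiplicativity
is left open, in particular for their perturbed quantum exclusion
process \cite[Section~5.2]{BeW24}.

Our main result, Theorem~\ref{thm:main}, removes both separability and
all hypotheses on the perturbed generators. If $j$ has a $C_0$ vacuum
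semigroup and the columns of $F$ and $G$ lie in the spatial tensor
product $\alg \otimes \ket{\mmul}$, then $k$ is a Markovian cocycle,
whether or not $j$ satisfies a QSDE. For the more general pairs $(F,G)$
allowed in \cite{BeW24}, a core for the \emph{free vacuum} semigroup is
enough. Examples show that the $C_0$ assumption cannot be omitted, and
that the hypotheses of \cite[Theorem~4.26]{BeW24} do not by themselves
yield a cocycle.

The second expectation turns out to be false. By adapting Tsirelson's
stochastic differential equation \cite{Tsi75}, we obtain a flow on a
commutative algebra, driven by a single Brownian motion, and
arbitrarily small $F$ with $q(F) = q(F^*) = 0$, such that $k$ is not
multiplicative (Theorem~\ref{thm:tsirelson}). An analytic hypothesis is
therefore unavoidable. Earlier criteria for multiplicativity involve
geometric bounds on the iterates of the generator \cite{BeW15}, or a
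trace and an analytic $L^2$~semigroup \cite{DGS10}; a class of models
on UHF algebras is treated in \cite{GSS05}. Our criterion,
Theorem~\ref{thm:twopoint}, is a range condition on the Haagerup tensor
product $\alg \haaten \alg$. It is stable under summable Feynman--Kac
perturbations and holds for a wide class of local Lindblad generators.
It answers the question raised in \cite{BeW24} about Rebolledo's quantum
exclusion process \cite{Reb05}, for which the asymmetric constructions
of \cite{LiW21, BeW24} gave only complete positivity. For
translation-invariant amplitudes, we obtain a flow whenever the
generator is defined.

Section~\ref{sec:prelim} collects the background and two lemmas on
QSDEs. The perturbation theorem is proved in Section~\ref{sec:FK} and
the criterion for multiplicativity in Section~\ref{sec:hom}.
Section~\ref{sec:egs} contains the counterexamples and applications.

\subsection{Conventions and notation}

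We follow the notation of \cite{BeW24}, whose results are numbered as
in the arXiv version. Throughout, $\ini$ and $\mul$ are Hilbert spaces
of any dimension and $\alg \subseteq B(\ini)$ is a $C^*$~algebra
containing~$I_\ini$. Inner products are linear on the right. We write
$\algten$ for the algebraic tensor product and $\otimes$ for the spatial
one. For a vector $\xi$, the map $u \mapsto u \otimes \xi$ is denoted by
$E_\xi$ and its adjoint by~$E^\xi$. We set $\mmul := \C \oplus \mul$ and
$\wh{z} := (1,z)$, write $\Delta$ for any ampliation of the projection
of $\mmul$ onto $\mul$, and let $\wt{Z} := Z \otimes I_\mmul$ for an
operator~$Z$.

\section{Processes, cocycles and differential equations}\label{sec:prelim}

\subsection{Stochastic integrals}

Let $\fock = \fock_{t)} \otimes \fock_{[t}$ be Boson Fock space over
$L^2(\R_+;\mul)$, with exponential vectors $\varepsilon(f)$ and their
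normalisations $\varpi(f)$. Let $\step$ be the space of
right-continuous step functions in $L^2(\R_+;\mul)$ and let $\cE$ be the
span of their exponential vectors. A total set $\tot \subseteq \mul$
containing $0$ is called \emph{admissible}; the $\tot$-valued step
functions give a dense subspace $\cE(\tot) \subseteq \cE$. Put
$\nabla_s\bigl(u \otimes \varpi(f)\bigr) :=
u \otimes \varpi(f) \otimes \wh{f(s)}$ and extend linearly.

We use the following facts \cite[Theorems~3.13 and~3.15]{Lin05}. An
adapted family $H$ of operators on $\ini \algten \cE \algten \mmul$ is
integrable if $s \mapsto H_s \theta$ is strongly measurable and locally
bounded for each $\theta$ in this domain. The process
$Z_t = Z_0 + \int_0^t H_s \std\Lambda_s$ is then determined by the
identity
\begin{equation}\label{eqn:first}
\langle \xi, (Z_t - Z_0) \eta \rangle =
\int_0^t \langle \nabla_s \xi, H_s \nabla_s \eta \rangle \std s
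\qquad (\xi, \eta \in \ini \algten \cE).
\end{equation}
If $Z'$ is another such process, with integrand $H'$, then
\begin{equation}\label{eqn:second}
\langle Z_t \xi, Z'_t \eta \rangle - \langle Z_0 \xi, Z'_0 \eta \rangle
= \int_0^t \Bigl( \langle \wt{Z}_s \nabla_s \xi, H'_s \nabla_s \eta \rangle
+ \langle H_s \nabla_s \xi, (\wt{Z}'_s + \Delta H'_s) \nabla_s \eta \rangle
\Bigr) \std s.
\end{equation}
Finally, if $\xi = u \otimes \varpi(f)$ and $r \le t$ then
\begin{equation}\label{eqn:estimate}
\| (Z_t - Z_r) \xi \|^2 \le C \int_r^t \| H_s \nabla_s \xi \|^2 \std s,
\end{equation}
where $C$ depends only on upper bounds for $t$ and $\|f\|$.

\begin{lemma}\label{lem:strong}
Let $(Z_t) \subseteq B(\ini \otimes \fock)$ and
$(H_t) \subseteq B(\ini \otimes \fock \otimes \mmul)$ be adapted, with
$H$ locally bounded and continuous in the weak operator topology.
Suppose \eqref{eqn:first} holds for all
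$\xi, \eta \in \ini \algten \cE(\tot)$, where $\tot$ is admissible. Then
$H$ and $H^*$ are integrable, and
\[
Z_t = Z_0 + \int_0^t H_s \std\Lambda_s \qquad \text{and} \qquad
Z_t^* = Z_0^* + \int_0^t H_s^* \std\Lambda_s
\qquad \text{on } \ini \algten \cE.
\]
\end{lemma}
\begin{proof}
A weakly continuous function from $\R_+$ to a Hilbert space takes its
values in the closed span of its values at rational points, so it is
strongly measurable by Pettis' theorem. Hence $H$ and $H^*$ are
integrable. As $\cE(\tot)$ is dense, the first identity holds on
$\ini \algten \cE(\tot)$, so \eqref{eqn:first} is valid for
$\xi \in \ini \algten \cE$ and $\eta \in \ini \algten \cE(\tot)$. Taking
complex conjugates and using density again gives the second identity on
$\ini \algten \cE$. Conjugating once more gives the first.
\end{proof}

\subsection{Cocycles}

The matrix space $\alg \matten B(\mmul)$ consists of those
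$F \in B(\ini \otimes \mmul)$ such that $E^\xi F E_\eta \in \alg$ for all
$\xi, \eta \in \mmul$ \cite{LiW01}. It contains
\[
C(\alg;\mmul) := \{ F \in B(\ini \otimes \mmul) :
F E_\eta \in \alg \otimes \ket{\mmul} \text{ for all } \eta \in \mmul \}
\supseteq \alg \otimes B(\mmul),
\]
and the three spaces coincide if $\dim \mul < \infty$. An element $F$ of
the matrix space lies in $C(\alg;\mmul)$ if and only if $\Delta F$ does.

\begin{definition}
In this paper, a \emph{mapping process} is a family of completely
bounded maps $k_t : \alg \to B(\ini \otimes \fock)$, with locally bounded
cb~norm, such that $k_t(x) = k_{t)}(x) \otimes I_{[t}$ and
$t \mapsto k_t(x)$ is weakly measurable. Its lifting $\wt{k}_t$ to
$\alg \matten B(\mmul)$ is given by
$E^\xi \wt{k}_t(F) E_\eta = k_t(E^\xi F E_\eta)$. Let
\[
k_t[f,g] := E^{\varpi(1_{[0,t)} f)} k_t(\cdot) E_{\varpi(1_{[0,t)} g)}.
\]
The process $k$ is a \emph{Markovian cocycle} if these maps leave $\alg$
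invariant, $k_0[0,0] = \id$ and
\begin{equation}\label{eqn:cocycle}
k_{r+t}[f,g] = k_r[f,g] \circ k_t[f(r+\cdot), g(r+\cdot)]
\qquad (r, t \in \R_+, \ f, g \in \step).
\end{equation}
It suffices to check this for $f$ and $g$ with values in an admissible
set \cite[Remark~3.7]{BeW24}. The cocycle is $C_0$ if its \emph{vacuum
semigroup} $(k_t[0,0])_{t \ge 0}$ is a $C_0$~semigroup on the Banach
space $\alg$. A \emph{flow} is a unital $*$-homomorphic Markovian cocycle
$j$ such that each $t \mapsto j_t(x)$ is continuous in the strong
operator topology; by multiplicativity, weak continuity suffices.
\end{definition}

If $k$ is $C_0$ then so is the semigroup $(k_t[z,w])_{t \ge 0}$ for all
constant $z, w \in \mul$, since $\varpi(1_{[0,t)} z) \to \varpi(0)$ as
$t \to 0$. If the Fock space over $[r,r+s)$ is identified with
$\fock_{s)}$ by translation then, by totality, \eqref{eqn:cocycle} for a
flow $j$ takes the form
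\begin{equation}\label{eqn:markov}
E^\xi j_{r+s)}(x) E_\eta = j_{r)}\bigl( E^\xi j_{s)}(x) E_\eta \bigr)
\qquad (\xi, \eta \in \fock_{s)}),
\end{equation}
where $E^\xi j_{s)}(x) E_\eta \in \alg$.

\subsection{Differential equations}

\begin{definition}
Let $\alg_0$ be a subspace of $\alg$ and let
$\psi : \alg_0 \to \alg \matten B(\mmul)$ be linear. The mapping process
$k$ has \emph{generator} $\psi$ if it satisfies the QSDE
\begin{equation}\label{eqn:qsde}
k_0(x) = x \otimes I \qquad \text{and} \qquad
\rd k_t(x) = \wt{k}_t\bigl(\psi(x)\bigr) \std\Lambda_t
\qquad (x \in \alg_0)
\end{equation}
weakly, that is, in the sense of \eqref{eqn:first} on
$\ini \algten \cE(\tot)$ for some admissible set $\tot$. The solution is
\emph{strong} if the integrands are also integrable.
\end{definition}

If $\alg_0$ is dense then such a process is weakly continuous. If it is
also a cocycle then it is~$C_0$, and the generator of its vacuum
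semigroup extends $E^{\wh{0}} \psi(\cdot) E_{\wh{0}}$.

The next lemma allows one core to do the work of many. The last step of
its proof is the familiar argument used in \cite[Proposition~3.4]{LiP98}
and \cite[Theorem~3.15]{BeW24}.

\begin{lemma}\label{lem:unique}
Let $\tau : \alg_0 \to \alg$ be the restriction to a core of the
generator of a $C_0$~semigroup $\cP$, and let
$\beta_1(s), \ldots, \beta_N(s) : \alg_0 \to \alg$ be linear maps which
are piecewise constant in $s$. Let $R_t(\zeta)$, for $t \in \R_+$ and
$\zeta \in \C$, be bounded operators from $\alg$ to a Banach space.
Suppose they are entire in $\zeta$, pointwise continuous in $t$,
uniformly bounded for $(t,\zeta)$ in bounded sets, and such that
\begin{equation}\label{eqn:R}
R_t(\zeta) x = R_0(\zeta) x + \int_0^t R_s(\zeta)
\Bigl( \tau x + \sum_{m=1}^N \zeta^m \beta_m(s) x \Bigr) \std s
\qquad (x \in \alg_0).
\end{equation}
If $R_0(\zeta) = 0$ for all $\zeta$ then $R_t(\zeta) = 0$ for all $t$ and
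$\zeta$.
\end{lemma}
\begin{proof}
Write $R_t(\zeta) = \sum_{n \ge 0} \zeta^n R^{(n)}_t$. By Cauchy's
formula, each $R^{(n)}$ is locally bounded and pointwise continuous.
Suppose $R^{(m)} = 0$ for all $m < n$. Comparing coefficients gives
$R^{(n)}_t x = \int_0^t R^{(n)}_s \overline{\tau} x \std s$ for
$x \in \alg_0$, and so for all $x$ in the domain of the closure
$\overline{\tau}$. For such $x$, the function
$s \mapsto R^{(n)}_s \cP_{t-s} x$ has zero derivative, whence
$R^{(n)}_t x = R^{(n)}_0 \cP_t x = 0$.
\end{proof}

\begin{remark}\label{rem:weak}
We shall first obtain \eqref{eqn:R} in the weak operator sense, for maps
into $B(\ini)$. Then $t \mapsto R_t(\zeta) x$ is locally Lipschitz for
$x \in \alg_0$, so norm continuous for all $x \in \alg$, and the
integral exists in norm.
\end{remark}

\section{Feynman--Kac perturbation}\label{sec:FK}

Throughout this section $j$ is a flow on $\alg$ and
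$F, G \in \alg \matten B(\mmul)$.

\subsection{The multiplier equation}

By \cite[Lemmas~4.13 and~4.16]{BeW24}, equation \eqref{eqn:mult} has a
unique strong solution $X^F$ on $\ini \algten \cE$, whose operators may
be unbounded. It is given by the Picard series
$X^F = \sum_{n \ge 0} X^{(n)}$, where
\[
X^{(0)}_t = I, \qquad
X^{(n+1)}_t = \int_0^t \jt_s(F) \wt{X}^{(n)}_s \std\Lambda_s
\qquad \text{and} \qquad
\| X^{(n)}_t E_{\varpi(f)} \| \le \frac{C^n}{\sqrt{n!}};
\]
here $C$ depends only on bounds for $t$, $\|F\|$, $\|f\|$ and
$\|f\|_\infty$. By \eqref{eqn:estimate}, on bounded intervals,
\begin{equation}\label{eqn:holder}
\| (X^F_t - X^F_r) E_{\varpi(f)} \| = O\bigl( |t - r|^{1/2} \bigr).
\end{equation}
If $F \in \alg \otimes B(\mmul)$ then $X^F$ is contractive when
$q(F) \le 0$ and isometric when $q(F) = 0$
\cite[Proposition~4.14 and Remark~4.15]{BeW24}.

\begin{lemma}\label{lem:entire}
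For $f \in \step$, the function
$\zeta \mapsto X^{\zeta F}_t E_{\varepsilon(\zeta f)} \in
B(\ini; \ini \otimes \fock)$ is entire, and it is uniformly bounded for
$(t,\zeta)$ in bounded sets.
\end{lemma}
\begin{proof}
The function equals
$\sum_n \zeta^n X^{(n)}_t E_{\varepsilon(\zeta f)}$, which converges
uniformly on bounded sets. By \eqref{eqn:first} and induction on $n$,
each term has entire matrix elements against $\ini \algten \cE$. Being
locally bounded, it is entire in norm.
\end{proof}

We now compare $X^F$ with its Euler approximations. Given a partition
$\cD = \{ 0 = t_0 < \cdots < t_n = t \}$ with mesh $|\cD|$, let
$\lfloor s \rfloor := t_i$ for $s \in [t_i, t_{i+1})$ and define
$X^{F,\cD}$ recursively by
\[
X^{F,\cD}_s = I + \int_0^s \jt_{\lfloor r \rfloor}(F)
\wt{X}^{F,\cD}_{\lfloor r \rfloor} \std\Lambda_r
\qquad (0 \le s \le t).
\]
Partitions are always assumed to contain the jumps in $[0,t]$ of the
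step functions under discussion. The point of the next lemma is that
the convergence is in operator norm.

\begin{lemma}\label{lem:euler}
If $j$ is $C_0$, $F \in C(\alg;\mmul)$ and $f \in \step$ then
$\| (X^F_t - X^{F,\cD}_t) E_{\varpi(f)} \| \to 0$ as $|\cD| \to 0$.
\end{lemma}
\begin{proof}
Suppose $f = z$ on $[r,s)$, let $a \in \alg$ and put
$\eta_r := \varpi(f|_{[r,\infty)})$. The operator
$D := \bigl(j_s(a) - j_r(a)\bigr) E_{\eta_r}$ is defined on
$\ini \otimes \fock_{r)}$ and, by \eqref{eqn:markov},
\[
D^* D = j_{r)}\bigl( \cP(a^* a) - a^* \cP(a) - \cP(a^*) a + a^* a \bigr),
\qquad \text{where } \cP := j_{s-r}[z,z].
\]
Thus $\|D\| \to 0$ as $s - r \to 0$, uniformly in $r$. Now $f$ takes
finitely many values $z$, and each $F E_{\wh{z}}$ is a norm limit of
finite sums $\sum_i a_i \otimes \ket{\xi_i}$. As the liftings of $j$ are
contractive, it follows that
\[
\omega(\cD) := \sup_{s < t}
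\bigl\| \bigl( \jt_s(F) - \jt_{\lfloor s \rfloor}(F) \bigr)
E_{\eta_{\lfloor s \rfloor} \otimes \wh{f(s)}} \bigr\| \to 0
\qquad \text{as } |\cD| \to 0.
\]
Writing $X = X^F$ and $X' = X^{F,\cD}$, the integrand of $X - X'$ is
\[
\jt_s(F) \bigl( \wt{X}_s - \wt{X}_{\lfloor s \rfloor} \bigr)
+ \bigl( \jt_s(F) - \jt_{\lfloor s \rfloor}(F) \bigr)
\wt{X}_{\lfloor s \rfloor}
+ \jt_{\lfloor s \rfloor}(F)
\bigl( \wt{X}_{\lfloor s \rfloor} - \wt{X}'_{\lfloor s \rfloor} \bigr).
\]
The first term is controlled by \eqref{eqn:holder}. The second is
controlled by $\omega(\cD)$, because adaptedness gives
$X_r (u \otimes \varpi(f)) = \theta \otimes \eta_r$ for some
$\theta \in \ini \otimes \fock_{r)}$. Hence, by \eqref{eqn:estimate}, the
bounded function
$d(s) := \sup_{r \le s} \| (X_r - X'_r) E_{\varpi(f)} \|^2$ satisfies
\[
d(s) \le C \Bigl( |\cD| + \omega(\cD)^2 + \int_0^s d(r) \std r \Bigr),
\]
with $C$ independent of $\cD$. Gronwall's lemma completes the proof.
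\end{proof}

\subsection{A product formula}

\begin{notation}
For $z \in \mul$ and $s > 0$, let
$\varpi^z_s := \varpi(1_{[0,s)} z) \in \fock_{s)}$ and define the bounded
operator
\[
V^z_s : \mmul \to \fock_{s)}; \quad
(c,y) \mapsto c s \varpi^z_s + a^\dagger(1_{[0,s)} y) \varpi^z_s,
\]
where $a^\dagger$ denotes a creation operator. For
$F, G \in C(\alg;\mmul)$ and $z, w \in \mul$, let
\[
S^{F,z}_s := E_{\varpi^z_s} + (I_\ini \otimes V^z_s) F E_{\wh{z}}
\in \alg \otimes \ket{\fock_{s)}}
\qquad \text{and} \qquad
T^{z,w}_s(x) := (S^{F,z}_s)^* j_{s)}(x) S^{G,w}_s.
\]
\end{notation}

\begin{proposition}\label{prp:product}
Suppose $j$ is $C_0$ and $F, G \in C(\alg;\mmul)$. Each map $T^{z,w}_s$
leaves $\alg$ invariant. If $f, g \in \step$ vanish on $[t,\infty)$ then
\begin{equation}\label{eqn:product}
(X^F_t E_{\varpi(f)})^* j_t(x) X^G_t E_{\varpi(g)} =
\lim_{|\cD| \to 0} T^{f(t_0),g(t_0)}_{t_1 - t_0} \circ \cdots \circ
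T^{f(t_{n-1}),g(t_{n-1})}_{t_n - t_{n-1}}(x)
\end{equation}
in norm, uniformly for $x$ in the unit ball of $\alg$.
\end{proposition}
\begin{proof}
If $S, S' \in \alg \otimes \ket{\fock_{s)}}$ then
$S^* j_{s)}(x) S' \in \alg$ and
\begin{equation}\label{eqn:sandwich}
(j_{r)} \otimes \id)(S)^* \, j_{r+s)}(x) \, (j_{r)} \otimes \id)(S')
= j_{r)}\bigl( S^* j_{s)}(x) S' \bigr).
\end{equation}
For simple tensors this follows from \eqref{eqn:markov} and the
multiplicativity of $j_{r)}$, and the general case follows by linearity
and norm continuity.

By adaptedness, $X^{F,\cD}_{t_i} (u \otimes \varpi(f)) =
M_i u \otimes \varpi(f|_{[t_i,\infty)})$ for some
$M_i \in B(\ini; \ini \otimes \fock_{t_i)})$, with $M_0 = I_\ini$. Since
\[
\langle \varpi(f'), V^z_s \xi \rangle =
\langle \varpi(f'), \varpi^z_s \rangle
\int_0^s \langle \wh{f'(r)}, \xi \rangle \std r
\]
for every step function $f'$ on $[0,s)$, formula \eqref{eqn:first} shows
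that
\[
M_{i+1} = (j_{t_i)} \otimes \id)
\bigl( S^{F,f(t_i)}_{t_{i+1} - t_i} \bigr) M_i.
\]
Define $N_i$ in the same way from $G$ and $g$. By \eqref{eqn:sandwich},
\[
M_{i+1}^* j_{t_{i+1})}(x) N_{i+1} =
M_i^* j_{t_i)}\bigl( T^{f(t_i),g(t_i)}_{t_{i+1} - t_i}(x) \bigr) N_i.
\]
Hence the composition in \eqref{eqn:product} equals
$M_n^* j_{t)}(x) N_n$, and Lemma~\ref{lem:euler} gives the result.
\end{proof}

\subsection{Perturbation of the free flow}

\begin{definition}\label{dfn:compatible}
Suppose $j$ has generator $\phi : \alg_0 \to \alg \matten B(\mmul)$. The
pair $(F,G)$ is \emph{compatible} with $\phi$ if, for all $x \in \alg_0$,
each of the products
\[
F^* \Delta \phi(x), \qquad \phi(x) \Delta G, \qquad
F^* \Delta \phi(x) \Delta G \qquad \text{and} \qquad
F^* \Delta \wt{x} \Delta G
\]
lies in $\alg \matten B(\mmul)$ and is sent by every $\jt_t$ to the
product of the images of its factors. In this case we let
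\begin{equation}\label{eqn:psi}
\psi(x) := (I + \Delta F)^* \phi(x) (I + \Delta G) + F^* \wt{x}
+ F^* \Delta \wt{x} \Delta G + \wt{x} G \qquad (x \in \alg_0).
\end{equation}
\end{definition}

Compatibility is the algebraic hypothesis of
\cite[Theorem~4.26]{BeW24}. It holds whenever $F$ and $G$ lie in
$C(\alg;\mmul)$ \cite[Remark~4.29]{BeW24}, and it is preserved when $F$
and $G$ are multiplied by scalars. We need the calculation made in
\cite{BeW24} in a form that allows unbounded multipliers.

\begin{lemma}\label{lem:ito}
If $(F,G)$ is compatible with $\phi$, $x \in \alg_0$ and
$\xi, \eta \in \ini \algten \cE$ then
\[
\langle X^F_t \xi, j_t(x) X^G_t \eta \rangle =
\langle \xi, (x \otimes I) \eta \rangle + \int_0^t
\langle \wt{X}^F_s \nabla_s \xi,
\jt_s\bigl(\psi(x)\bigr) \wt{X}^G_s \nabla_s \eta \rangle \std s.
\]
\end{lemma}
\begin{proof}
For $T \in \alg \matten B(\mmul)$, the function $s \mapsto \jt_s(T)$ is
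bounded and weakly continuous. Thus, by Lemma~\ref{lem:strong},
$j_t(x)^*$ is a stochastic integral with integrand $\jt_s(\phi(x))^*$.
Applying \eqref{eqn:second} to this process and $X^G$ gives
\[
j_t(x) X^G_t = x \otimes I + \int_0^t
\jt_s\bigl( \phi(x) + \wt{x} G + \phi(x) \Delta G \bigr) \wt{X}^G_s
\std\Lambda_s.
\]
The integrand here is weakly continuous and locally bounded on each
vector of its domain, so it is integrable by Pettis' theorem. Now apply
\eqref{eqn:second} to $X^F$ and $j(x) X^G$, and use compatibility to
collect the terms.
\end{proof}

\begin{theorem}\label{thm:main}
Let $j$ be a flow on the unital $C^*$~algebra $\alg$, let
$F, G \in \alg \matten B(\mmul)$ be such that $X^F$ and $X^G$ have
locally bounded norm, and define $k$ by \eqref{eqn:k}.
\begin{itemize}
\item[\textup{(i)}] If $j$ is $C_0$ and $F, G \in C(\alg;\mmul)$ then $k$
is a $C_0$ Markovian cocycle on $\alg$, and
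\[
\bigl\| k_t[z,w] - (T^{z,w}_{t/n})^n \bigr\| \to 0
\quad \text{as } n \to \infty \qquad (z, w \in \mul, \ t > 0).
\]
\item[\textup{(ii)}] If $j$ has generator
$\phi : \alg_0 \to \alg \matten B(\mmul)$ and $(F,G)$ is compatible with
$\phi$ then $k$ satisfies \eqref{eqn:qsde} strongly on
$\ini \algten \cE$, with $\psi$ given by \eqref{eqn:psi}.
\item[\textup{(iii)}] If the hypotheses of \textup{(ii)} hold and
$\alg_0$ is a norm-dense core for the generator of the vacuum semigroup
of $j$ then $k$ is a $C_0$ Markovian cocycle on $\alg$.
\end{itemize}
\end{theorem}
\begin{proof}
The processes $X^F$ and $X^G$ are adapted and strongly continuous, so
$k$ is a weakly continuous mapping process.

(i) By Proposition~\ref{prp:product}, $k_t[f,g]$ is a norm limit of maps
which leave $\alg$ invariant, and the stated formula is a special case.
Using partitions of $[0,r+t]$ that contain $r$ gives
\eqref{eqn:cocycle}. By \eqref{eqn:holder},
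$\| k_t[0,0] - j_t[0,0] \| = O(t^{1/2})$, so $k$ is $C_0$.

(ii) We have $\wt{k}_s(\psi(x)) =
(\wt{X}^F_s)^* \jt_s(\psi(x)) \wt{X}^G_s$, which is locally bounded and
weakly continuous. Now combine Lemmas~\ref{lem:ito}
and~\ref{lem:strong}.

(iii) For $f, g \in \step$ and $\zeta \in \C$, let
\[
R^{f,g}_t(\zeta) x := e^{-\zeta^2 \langle f, g \rangle}
\bigl( X^{\bar\zeta F}_t E_{\varepsilon(\bar\zeta f)} \bigr)^* j_t(x)
X^{\zeta G}_t E_{\varepsilon(\zeta g)} \in B(\ini)
\qquad (x \in \alg).
\]
By Lemma~\ref{lem:entire} this is entire in $\zeta$ and locally bounded,
and $R^{f,g}_0(\zeta) x = x$. Let $\psi_\zeta$ be the map
\eqref{eqn:psi} for the pair $(\bar\zeta F, \zeta G)$. For
$x \in \alg_0$, the expression
\[
E^{(1, \bar\zeta f(s))} \psi_\zeta(x) E_{(1, \zeta g(s))}
\]
is a polynomial in $\zeta$ of degree at most four, with coefficients in
$\alg$ and constant term $\tau x := E^{\wh{0}} \phi(x) E_{\wh{0}}$. Hence
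$R^{f,g}$ satisfies an equation of the form \eqref{eqn:R}, by
Lemma~\ref{lem:ito} and Remark~\ref{rem:weak}.

Composing with the quotient map $B(\ini) \to B(\ini) / \alg$ gives a
solution with zero initial value, so $R^{f,g}_t(\zeta)$ leaves $\alg$
invariant, by Lemma~\ref{lem:unique}. For fixed $r$, we may therefore
form
\[
t \mapsto R^{f,g}_{r+t}(\zeta) -
R^{f,g}_r(\zeta) \circ R^{f(r+\cdot), g(r+\cdot)}_t(\zeta).
\]
This satisfies \eqref{eqn:R}, with shifted coefficients, and vanishes at
$t = 0$, so it vanishes identically. Finally, by adaptedness,
\[
k_t[f,g] = \langle \varpi(1_{[0,t)} f), \varpi(1_{[0,t)} g) \rangle \,
R^{f,g}_t(1),
\]
and the scalar factor is multiplicative over adjacent intervals. Thus
$k$ is a Markovian cocycle, and it is $C_0$ because its generator is
densely defined.
\end{proof}

\begin{remark}
If $j$ has a densely defined generator then it is $C_0$, so (i) and (ii)
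both apply to all $F, G \in C(\alg;\mmul)$ with locally bounded
multipliers. In particular, for finite-dimensional noise nothing else
needs to be checked.

The column condition is natural. Suppose $\alg$ is in its universal
representation, $1 \in \alg_0$ and $(F,F)$ is compatible with $\phi$.
Then $E^\eta F^* \Delta F E_\eta \in \alg$, and its expansion along an
orthonormal basis of $\mul$ converges monotonically on the state space.
By Dini's theorem it converges in norm, so $F \in C(\alg;\mmul)$.
\end{remark}

\section{Multiplicativity}\label{sec:hom}

\begin{proposition}\label{prp:unitary}
Let $j$ be a flow and let $F = G \in \alg \otimes B(\mmul)$ satisfy
$q(F) = q(F^*) = 0$. The process $k$ in \eqref{eqn:k} is $*$-homomorphic
if and only if $X = X^F$ is unitary.
\end{proposition}
\begin{proof}
One direction is clear. If $k_s$ is multiplicative then, as $X_s$ is
isometric, the projection $Z_s := X_s X_s^*$ commutes with $j_s(\alg)$.
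Lemma~\ref{lem:strong} shows that $X^*$ is a stochastic integral with
integrand $\wt{X}_s^* \jt_s(F^*)$, so \eqref{eqn:second} gives
\[
\| X_t^* \xi \|^2 - \| \xi \|^2 = \int_0^t \langle \nabla_s \xi,
\wt{Z}_s \, \jt_s\bigl( q(F^*) \bigr) \nabla_s \xi \rangle \std s = 0.
\qedhere
\]
\end{proof}

Theorem~\ref{thm:tsirelson} will show that these equivalent conditions
can fail. Classically, a flow of kernels is recognised as a flow of maps
from its two-point motion \cite{LeR04}. A related idea is used in
\cite{DGS10}, with the projective tensor product and a trace. We use the
Haagerup tensor product, on which the two-point generator is always
dissipative.

\subsection{The two-point generator}

Recall \cite[Chapter~9]{EfR00} that $\alg \haaten \alg$ is the completion
of $\alg \algten \alg$ in the norm
\[
\| u \| := \inf \Bigl\{ \Bigl\| \sum_i x_i x_i^* \Bigr\|^{1/2}
\Bigl\| \sum_i y_i^* y_i \Bigr\|^{1/2} :
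u = \sum_i x_i \otimes y_i \Bigr\}.
\]
On this space
$\| \Phi \otimes \Psi \| \le \|\Phi\|_{\mathrm{cb}} \|\Psi\|_{\mathrm{cb}}$.
If $\rho$ and $\rho'$ are representations of $\alg$ on the same Hilbert
space then $x \otimes y \mapsto \rho(x) \rho'(y)$ extends to a
contraction; in particular, so does $\mu : x \otimes y \mapsto xy$. An
operator $\cL$ is \emph{dissipative} if
$\| (\lambda - \cL) u \| \ge \lambda \| u \|$ for all $\lambda > 0$ and
all $u$ in its domain.

\begin{notation}\label{not:family}
Let $(l_e, h_e)_{e \in J}$ be a countable family of pairs of elements of
$\alg$, with $h_e = h_e^*$. Let $\mul = \ell^2(J_0)$, with standard basis
vectors $\ket{e}$, where $J_0 \subseteq J$ and $l_e = 0$ for
$e \notin J_0$. Set
\begin{gather*}
\delta_e(x) := [x, l_e], \qquad \delta_e^\dagger(x) := [l_e^*, x], \qquad
\tau_e(x) := \I [h_e, x] + l_e^* x l_e - \tfrac12 \{ l_e^* l_e, x \} \\
\text{and} \qquad
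\cL_e := \tau_e \otimes \id + \id \otimes \tau_e
+ \delta_e^\dagger \otimes \delta_e \in B(\alg \haaten \alg).
\end{gather*}
Note that $\| \cL_e \| \le c_e := 8 ( \| h_e \| + \| l_e \|^2 )$.
\end{notation}

\begin{lemma}\label{lem:dissipative}
Any finite sum of operators of the form $\cL_e$, $\tau_e \otimes \id$ and
$\id \otimes \tau_e$ generates a contraction semigroup on
$\alg \haaten \alg$.
\end{lemma}
\begin{proof}
For $s > 0$, define a $*$-homomorphism
$\rho = [\rho_{ab}]_{a,b = 0}^1 : \alg \to M_2(\alg)$ by
\[
\rho(x) := U^* (x \otimes I_2) U, \qquad \text{where }
U := \exp \begin{bmatrix} -\I s h_e & -\sqrt{s} \, l_e^* \\
\sqrt{s} \, l_e & 0 \end{bmatrix}.
\]
Up to errors of cb~norm $O(s^{3/2})$, we have
$\rho_{00} = \id + s \tau_e$, $\rho_{10} = \sqrt{s} \, \delta_e$ and
$\rho_{01} = \sqrt{s} \, \delta_e^\dagger$. The map
$\sum_a \rho_{0a} \otimes \rho_{a0}$ is contractive for the Haagerup
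norm, because
\[
\sum_{i,a} \rho_{0a}(x_i) \rho_{0a}(x_i)^* =
\rho_{00}\Bigl( \sum_i x_i x_i^* \Bigr) \quad \text{and} \quad
\sum_{i,a} \rho_{a0}(y_i)^* \rho_{a0}(y_i) =
\rho_{00}\Bigl( \sum_i y_i^* y_i \Bigr).
\]
Hence $\| \id + s \cL_e \| \le 1 + o(s)$, and so
$\| \exp(t \cL_e) \| \le 1$. The same argument applies with the
contractions $\rho_{00} \otimes \id$ and $\id \otimes \rho_{00}$, and the
Lie product formula deals with sums.
\end{proof}

\begin{definition}\label{dfn:regular}
Let $\alg_0$ be a dense unital $*$-subalgebra of $\alg$ such that
\begin{equation}\label{eqn:summable}
\sum_{e \in J} \bigl( \| \tau_e(x) \| + \| \delta_e(x) \|^2 \bigr) < \infty
\qquad \text{for all } x \in \alg_0.
\end{equation}
On $\alg_0$, let $\tau := \sum_e \tau_e$,
$\delta(x) := \sum_{e \in J_0} \delta_e(x) \otimes \ket{e}$,
$\delta^\dagger(x) := \delta(x^*)^*$ and
\begin{equation}\label{eqn:phi}
\phi := \begin{bmatrix} \tau & \delta^\dagger \\ \delta & 0 \end{bmatrix}.
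\end{equation}
The \emph{two-point generator} $\cL := \sum_e \cL_e$ converges absolutely
at each point of $\alg_0 \algten \alg_0$, and is dissipative by
Lemma~\ref{lem:dissipative}. The family $(l_e,h_e)$ is \emph{regular} on
$\alg_0$ if, in addition, $(\lambda - \cL)(\alg_0 \algten \alg_0)$ is
dense in $\alg \haaten \alg$ for some $\lambda > 0$.
\end{definition}

By the Lumer--Phillips theorem \cite[Theorem~II.3.15]{EnN00}, regularity
means that the closure of $\cL$ generates a $C_0$ contraction semigroup.

\subsection{Existence and stability}

\begin{theorem}\label{thm:twopoint}
If $(l_e,h_e)$ is regular on $\alg_0$ then there is a flow $j$ on $\alg$
with generator \eqref{eqn:phi}. The algebra $\alg_0$ is a core for the
generator of its vacuum semigroup, and no other mapping process has
generator $\phi$.
\end{theorem}
\begin{proof}
Let $J^{(n)}$ be finite sets increasing to $J$, and let $\phi^n$ be
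defined as $\phi$ is, using only the indices in $J^{(n)}$. With
$l := \sum_{e \in J^{(n)} \cap J_0} l_e \otimes \ket{e}$ and
$h := \sum_{e \in J^{(n)}} h_e$, the Hudson--Parthasarathy equation with
coefficient
\begin{equation}\label{eqn:F}
F(l,h) := \begin{bmatrix} -\I h - \frac12 l^* l & -l^* \\
l & 0 \end{bmatrix}
\end{equation}
has a unitary solution \cite{HuP84}. Applying Theorem~\ref{thm:main} to
the trivial flow, we obtain a flow $j^n$ on $\alg$ with generator
$\phi^n$, defined on all of $\alg$.

Let $\tot$ be the set of finitely supported vectors in $\mul$. For
$z \in \tot$, the map
$d_z := \sum_e ( \overline{z_e} \delta_e + z_e \delta_e^\dagger )$ has
the form $\I [h', \cdot]$ with $h' \in \alg$ self adjoint. By
Lemma~\ref{lem:dissipative},
\[
\cL^z_{m,n} := \sum_{e \in J^{(m)}} \tau_e \otimes \id
+ \sum_{e \in J^{(n)}} \id \otimes \tau_e
+ \sum_{e \in J^{(m)} \cap J^{(n)}} \delta_e^\dagger \otimes \delta_e
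+ d_z \otimes \id + \id \otimes d_z
\]
generates a contraction semigroup. As $m, n \to \infty$, these operators
converge pointwise on $\alg_0 \algten \alg_0$ to a bounded perturbation
of $\cL$, whose closure generates a $C_0$~semigroup. By the Trotter--Kato
theorem \cite[Theorem~III.4.8]{EnN00}, $\exp(t \cL^z_{m,n})$ converges
strongly to that semigroup as $m, n \to \infty$.

Let $f$ be a $\tot$-valued step function, equal to $z_i$ on
$[t_i, t_{i+1})$, where $0 = t_0 < \cdots < t_p = t$. Define contractions
from $\alg \haaten \alg$ to $B(\ini)$ by
\[
\Pi^{m,n}_s(x \otimes y) :=
E^{\varpi(f)} j^m_s(x) j^n_s(y) E_{\varpi(f)}.
\]
Once $J^{(m)}$ and $J^{(n)}$ contain the supports of the $z_i$, formula
\eqref{eqn:second} gives
$\Pi^{m,n}_s = \mu + \int_0^s \Pi^{m,n}_r \circ \cL^{f(r)}_{m,n} \std r$
for $s \le t$. The coefficients are bounded, so
\[
\Pi^{m,n}_t = \mu \circ \exp\bigl( (t_1 - t_0) \cL^{z_0}_{m,n} \bigr)
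\circ \cdots \circ \exp\bigl( (t_p - t_{p-1}) \cL^{z_{p-1}}_{m,n} \bigr).
\]
Thus $\Pi^{m,n}_t(x^* \otimes x)$ has a norm limit as $m, n \to \infty$,
for every $x \in \alg$, and therefore
\[
\bigl\| \bigl( j^m_t(x) - j^n_t(x) \bigr) E_{\varpi(f)} \bigr\|^2 =
\bigl\| ( \Pi^{m,m}_t - \Pi^{m,n}_t - \Pi^{n,m}_t + \Pi^{n,n}_t )
(x^* \otimes x) \bigr\| \to 0.
\]
The bounded sequence $j^n_t(x)$ consequently has a strong limit
$j_t(x)$, and $j_t$ is an adapted unital $*$-homomorphism. For
$\tot$-valued $f$ and $g$, the contractions $j^n_t[f,g]$ converge
pointwise in norm to $j_t[f,g]$, so the latter leave $\alg$ invariant and
satisfy \eqref{eqn:cocycle}. Since $\phi^n(x) \to \phi(x)$ in norm for
$x \in \alg_0$, the weak QSDE passes to the limit by dominated
convergence. In particular $j$ is weakly continuous, so it is a flow.

Next, $\mu \circ \cL = \tau \circ \mu$ on $\alg_0 \algten \alg_0$ and
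$\mu$ is a continuous surjection. Hence $(\lambda - \tau)(\alg_0)$ is
dense, and $\alg_0$ is a core. Finally, let $k$ be any mapping process
with generator $\phi$. By Lemma~\ref{lem:strong}, both $j$ and $k$
satisfy the QSDE on $\ini \algten \cE$. Applying Lemma~\ref{lem:unique}
to $R_t(\zeta) := E^{\varepsilon(\bar\zeta f)} (k_t - j_t)(\cdot)
E_{\varepsilon(\zeta g)}$ shows that $k = j$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $j$ be as in Theorem~\ref{thm:twopoint}, let $h = h^* \in \alg$ and
let $l' = \sum_{e \in J_0} l'_e \otimes \ket{e}$, where $l'_e \in \alg$
and
\[
\sum_{e \in J_0} \| l'_e \| \bigl( \| l_e \| + \| l'_e \| \bigr) < \infty.
\]
If $F = G = F(l',h)$, as in \eqref{eqn:F}, then $X^F$ is unitary and the
process $k$ in \eqref{eqn:k} is a flow.
\end{corollary}
\begin{proof}
We have $F \in \alg \otimes B(\mmul)$ and $q(F) = q(F^*) = 0$, so $X^F$
is isometric and $k$ has generator $\psi$, by Theorem~\ref{thm:main}.
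Put $l'_e := 0$ for $e \notin J_0$. Expanding \eqref{eqn:psi} shows that
$\psi$ is the map \eqref{eqn:phi} for the family
\[
\Bigl( l_e + l'_e, \ h_e + \frac{1}{2\I}
\bigl( l_e^* l'_e - (l'_e)^* l_e \bigr) \Bigr)_{e \in J},
\]
with the pair $(0,h)$ adjoined. This family satisfies
\eqref{eqn:summable}. Each $\cL_e$ has changed by an operator of norm at
most a constant multiple of $\| l'_e \| ( \| l_e \| + \| l'_e \| )$, so
the new two-point generator is a bounded perturbation of $\cL$. The range
condition therefore holds for large $\lambda$, and the new family is
regular. By the uniqueness in Theorem~\ref{thm:twopoint}, $k$ is a flow,
and $X^F$ is unitary by Proposition~\ref{prp:unitary}.
\end{proof}

\begin{remark}\label{rem:entire}
Regularity follows from the growth condition used in \cite{BeW15}.
Suppose that, for each $x \in \alg_0$, the elements $\tau_e(x)$ and
$\delta_e(x)$ lie in $\alg_0$ and only finitely many are non-zero.
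Suppose also that the iterates $\phi_0 := \id$ and
$\phi_{n+1} := (\phi_n \algten \id) \circ \phi$ satisfy
$\| \phi_n(x) \| \le C_x M_x^n$, with $M_x \ge 1$. Then
$\cL^n(x \otimes y)$ is a sum of $3^n$ tensors
$\sum_i x_i \otimes y_i$, in each of which the row $(x_i)$ is a
compression of some $\phi_a(x)$ and the column $(y_i)$ is a compression
of some $\phi_b(y)$, with $a, b \le n$. Hence
$\| \cL^n(x \otimes y) \| \le C_x C_y (3 M_x M_y)^n$.

For $u \in \alg_0 \algten \alg_0$, the series
$u(t) := \sum_n t^n \cL^n u / n!$ thus solves $u' = \overline{\cL} u$,
and $\| u(t) \| \le \| u \|$ by dissipativity. It follows that
$(1 - \overline{\cL}) \int_0^T e^{-t} u(t) \std t = u - e^{-T} u(T)$
converges to $u$ as $T \to \infty$, so $1 - \cL$ has dense range.
\end{remark}

\section{Examples}\label{sec:egs}

\subsection{Perturbations which leave the algebra}

\begin{example}
The $C_0$ assumption cannot be dropped from Theorem~\ref{thm:main}(i).
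Let $\alg$ be the algebra of almost-periodic functions on $\R^2$, acting
on $L^2(\R^2)$, let $\mul = \C$ and let $j_t(x)$ be the ampliation of
$(p,v) \mapsto x(p + tv, v)$. Take $F = 0$ and
$G = \I \cos p \otimes \ket{\wh{0}} \bra{\wh{0}}$. Then $X^G$ is unitary
and $k_1[0,0](1)$ is the function
$\exp\bigl( \I \int_0^1 \cos(p + sv) \std s \bigr)$. This tends to $1$ as
$|v| \to \infty$ but is not constant, so it is not almost periodic.
\end{example}

\begin{example}
The core assumption cannot be dropped from Theorem~\ref{thm:main}(iii),
nor the column condition from Theorem~\ref{thm:main}(i). In this example
$\alg_0$ is a dense $*$-algebra, $F = G$, the multiplier is unitary and
all the hypotheses of \cite[Theorem~4.26]{BeW24} hold.

We start with one-dimensional noise. Let $\Gamma_t$ be the parity
operator of $\fock_{t)}$, ampliated to~$\fock$. By \cite{HuP86}, the
integrals
$b(\varphi) := \int \overline{\varphi(s)} \, \Gamma_s \std A_s$ against
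the annihilation process are bounded and satisfy the canonical
anticommutation relations (CAR), and $b(\varphi)$ anticommutes with
$\Gamma_t$ if $\varphi$ is supported in $[0,t]$. Let $\blg$ be the CAR
algebra over $L^2(\R_+)$, with generators $a(\varphi)$, in its Fock
representation. The operators
\[
i_t\bigl( a(\varphi) \bigr) :=
a\bigl( \varphi(t + \cdot) \bigr) \otimes \Gamma_t +
1 \otimes \Gamma_t \, b\bigl( 1_{[0,t)} \varphi(t - \cdot) \bigr)
\]
satisfy the CAR, so they define unital $*$-homomorphisms
$i_t : \blg \to \blg \otimes B(\fock)$. As this tensor product is spatial,
the cocycle identity need only be checked on generators, where it is
immediate. Thus $i$ is a flow. By \eqref{eqn:first},
\begin{equation}\label{eqn:car}
\frac{E^{\varpi(f)} i_t( a(\varphi) ) E_{\varpi(g)}}
{\langle \varpi(f), \varpi(g) \rangle} =
e^{-2 \int_0^t \bar{f} g} a\bigl( \varphi(t + \cdot) \bigr) +
\int_0^t \overline{\varphi(t-s)} g(s) e^{-2 \int_s^t \bar{f} g} \std s.
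\end{equation}
Let $\blg_0$ be the unital $*$-algebra generated by the $a(\varphi)$ with
$\varphi \in C_c^\infty(0,\infty)$. Differentiating \eqref{eqn:car}, and
using \eqref{eqn:second} for products, we see that $i$ has generator
$\mathrm{diag}(d, \theta - \id)$ on $\blg_0$. Here $d$ is the
$*$-derivation with $d( a(\varphi) ) = a(\varphi')$ and $\theta$ is the
automorphism with $\theta( a(\varphi) ) = -a(\varphi)$.

Now let $\alg$ be the algebra of convergent sequences in $\blg$, acting
on the direct sum over $n \in \N$, and let $\mul = \ell^2(\N)$. Let $j$
act on the $n$th summand as $i$, driven by the $n$th component of the
noise. If $f$ and $g$ have finitely supported values then $j_t[f,g]$ acts
by the same map on all but finitely many summands, so $j$ is a flow on
$\alg$. On the algebra $\alg_0$ of eventually constant sequences in
$\blg_0$ it has generator $\phi$, and we define $F$, by
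\[
\phi(x)_n = \begin{bmatrix} d(x_n) & 0 \\
0 & (\theta(x_n) - x_n) \otimes \ket{n} \bra{n} \end{bmatrix}
\quad \text{and} \quad
F_n = 1 \otimes \begin{bmatrix} -\frac12 & -(-1)^n \bra{n} \\
(-1)^n \ket{n} & 0 \end{bmatrix}.
\]
The matrix entries of $F$ lie in $\alg$. With $G = F$, the four products
in Definition~\ref{dfn:compatible} have top-left entries $0$, $0$,
$(\theta(x_n) - x_n)_n$ and $x$, and all their other entries are finitely
supported sequences. They are respected by $\jt_t$ because each $F_n$ has
scalar entries. Thus $(F,F)$ is compatible with $\phi$.

On the $n$th summand, $X^F_t$ is the Weyl operator of
$(-1)^n 1_{[0,t)} \ket{n}$. If $x$ is the constant sequence $a(\varphi)$
then \eqref{eqn:car} gives
\[
k_t[0,0](x)_n = e^{-2t} a\bigl( \varphi(t + \cdot) \bigr) +
(-1)^n \int_0^t \overline{\varphi(s)} e^{-2s} \std s.
\]
For suitable $\varphi$ this sequence does not converge, so $k_t[0,0]$
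does not leave $\alg$ invariant.
\end{example}

\subsection{A perturbation which is not multiplicative}

The mechanism in the following proof is that of Tsirelson's equation
\cite{Tsi75}; see also \cite{EmS99}. His path-dependent, discontinuous
drift is replaced here by a continuous function of a Markov process on a
compact group.

\begin{theorem}\label{thm:tsirelson}
Let $\mul = \C$ and $\epsilon > 0$. There exist a separable commutative
$C^*$~algebra $\alg$, a flow $j$ on $\alg$ whose generator is defined on
a $*$-algebra that is a core for the vacuum semigroup, and
$F \in M_2(\alg)$ with $\| F \| \le \epsilon$ and $q(F) = q(F^*) = 0$,
such that $X^F$ is not unitary and the cocycle
$k = (X^F)^* j(\cdot) X^F$ is not multiplicative.
\end{theorem}
\begin{proof}
\emph{The flow.} We may assume that $\epsilon \le 1$. Let $\T = \R / \Z$
and $t_n = 2^{-n}$. For $n \in \N$, choose a non-zero smooth real
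function $\sigma_n$ on $\T$ supported in $(t_{n+1}, t_n)$. Multiplying it
by a large constant, we may arrange that
\[
v_n := \int_\T \sigma_n^2 \ge n \qquad \text{and} \qquad
\| \sigma_n \|_\infty / v_n \le \epsilon / n.
\]
Let $K = \T \times \T^\N$, and let $\alg = C(K)$ act on $\ell^2(D)$,
where $D$ is a countable dense subset of $K$ containing $0$. Identify
$\fock$ with the $L^2$~space of a standard Brownian motion $W$, so that
$\varepsilon(g) = \exp( \int g \std W - \frac12 \int g^2 )$. For
$p = (u,y) \in K$, let
\[
\xi_t(p) := \Bigl( u + t, \
\Bigl( y_n + \int_0^t \sigma_n(u+s) \std W_s \Bigr)_{n \in \N} \Bigr),
\]
and let $j_t(x)$ act on the copy of $\fock$ indexed by $p \in D$ as
multiplication by $x(\xi_t(p))$. Since $\xi_t(p)$ is continuous in
probability as a function of $(t,p)$, and $W$ has stationary independent
increments, $j$ is a flow on $\alg$.

Let $\alg_0$ be spanned by the functions $c(u) \chi(y)$, where $c$ is
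smooth and $\chi$ is a character of~$\T^\N$. By It\^o's formula, $j$ has
a generator of the form \eqref{eqn:phi} on $\alg_0$, with
\[
\delta = \delta^\dagger = \sum_n \sigma_n(u) \partial_{y_n}
\qquad \text{and} \qquad \tau = \partial_u + \tfrac12 \delta^2.
\]
The vacuum semigroup sends $c \chi$ to $\chi$ times another smooth
function of $u$. Thus $\alg_0$ is dense and invariant, so it is a core.

\emph{The multiplier.} Choose continuous functions $g_n : \T \to [0,1]$
such that $g_n(r) = r$ for $0 \le r \le 1 - 2^{-n-3}$, and let
\[
b(u,y) := \sum_{n \in \N} v_n^{-1} \sigma_n(u) g_n(y_{n+1})
\qquad \text{and} \qquad
F := \begin{bmatrix} -b^2/8 & -b/2 \\ b/2 & 0 \end{bmatrix}.
\]
The terms of the series have disjoint supports and norms at most
$\epsilon / n$, so $b \in \alg$. Moreover $\| F \| \le \epsilon$ and
$q(F) = q(F^*) = 0$.

Fix $p \in D$ and put $b_s := b(\xi_s(p))$. By Girsanov's theorem,
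\[
X_t \Phi := \rho_t^{1/2} \,
\Phi\Bigl( W - \int_0^{\cdot \wedge t} b_s \std s \Bigr),
\qquad \text{where } \rho_t :=
\exp\Bigl( \int_0^t b_s \std W_s - \frac12 \int_0^t b_s^2 \std s \Bigr),
\]
defines an adapted isometry on $\fock$. For $f, g \in \step$, the
processes $M_t := \varepsilon(1_{[0,t)} f)$ and
$Z_t := X_t \varepsilon(1_{[0,t)} g)$ satisfy $\rd M = f M \std W$ and
\[
\rd Z = (g + b/2) Z \std W - ( bg/2 + b^2/8 ) Z \std t.
\]
Hence $X$ is strongly continuous and
\[
\E[ \overline{M_t} Z_t ] = 1 + \int_0^t \E\bigl[ \overline{M_s} Z_s
\bigl( \bar{f} g + \bar{f} b / 2 - b g / 2 - b^2 / 8 \bigr)(s) \bigr]
\std s.
\]
After multiplication by $\exp \int_t^\infty \bar{f} g$, this gives the
weak form of \eqref{eqn:mult}. By Lemma~\ref{lem:strong} and uniqueness,
$X$ is the component of $X^F$ at $p$.

\emph{Failure of multiplicativity.} Take $p = 0$ and let $\Q$ be the
probability measure with density $\rho_1$. Under $\Q$, the process
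$B_t := W_t - \int_0^t b_s \std s$, for $t \le 1$, is a Brownian motion
in the filtration $(\mathcal{W}_t)$ of $W$. Let
$\theta_n := \int_0^1 \sigma_n \std W \bmod 1$, which is
$\mathcal{W}_{t_n}$-measurable, and let
$\gamma_n := \int_0^1 \sigma_n \std B$. On $(t_{n+1}, t_n)$ we have
$b_s = v_n^{-1} \sigma_n(s) g_n(\theta_{n+1})$, so
\[
\theta_n = \gamma_n + g_n(\theta_{n+1}) \pmod 1.
\]
Under $\Q$, the variable $\gamma_n$ is centred Gaussian with variance
$v_n$ and is independent of $\mathcal{W}_{t_{n+1}}$. Writing
$\mathrm{e}(r) := e^{2 \pi \I r}$, it follows that
\[
| \E_\Q[ \mathrm{e}(m \theta_n) ] | \le e^{-2 \pi^2 m^2 v_n}
\qquad (m \in \Z).
\]
In particular each $\theta_n$ has a density bounded by $2$. Outside an
event of probability at most $\sum_n 2^{-n-2} = 1/4$, we therefore have
$g_n(\theta_{n+1}) = \theta_{n+1} \bmod 1$ for every $n$, and so
\[
\theta_1 = \gamma_1 + \cdots + \gamma_{N-1} + \theta_N \pmod 1
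\qquad \text{for all } N.
\]
The $\sigma$-algebra
$\mathcal{G}_N := \sigma( B_t - B_{t_N} : t_N \le t \le 1 )$ is
independent of $\theta_N$, and $\gamma_1, \ldots, \gamma_{N-1}$ are
$\mathcal{G}_N$-measurable. Hence
\[
\bigl\| \E_\Q[ \mathrm{e}(\theta_1) \mid \mathcal{G}_N ]
\bigr\|_{L^1(\Q)} \le e^{-2 \pi^2 v_N} + \tfrac12.
\]
These $\sigma$-algebras increase to $\sigma(B)$. By martingale
convergence, $\E_\Q[ \mathrm{e}(\theta_1) \mid B ] = \Psi(B)$ for a
functional $\Psi$ with $\E | \Psi(W) | \le 1/2$.

Let $x \in \alg$ be the unitary $(u,y) \mapsto \mathrm{e}(y_1)$. For
$\Phi_1, \Phi_2 \in \fock_{1)}$, the component at $p = 0$ satisfies
\[
\langle X_1 \Phi_1, j_1(x) X_1 \Phi_2 \rangle =
\E_\Q\bigl[ \overline{\Phi_1(B)} \, \mathrm{e}(\theta_1) \Phi_2(B) \bigr]
= \langle \Phi_1, \Psi \Phi_2 \rangle.
\]
Thus this component of $k_1(x)$ is multiplication by $\Psi$, which is not
unitary. Since $k_1$ is unital and preserves adjoints, it is not
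multiplicative, and so $X^F_1$ is not unitary.
\end{proof}

\subsection{Local generators}

Let $I$ be a countable set. Suppose $\alg_0 = \bigcup_S \alg_S$ is dense
in $\alg$, where $(\alg_S)$ is an increasing family of unital
$C^*$~subalgebras indexed by the finite subsets of $I$. A family as in
Notation~\ref{not:family} is \emph{local} if each $e \in J$ has a finite
non-empty support $S_e \subseteq I$ such that $l_e$ and $h_e$ lie in
$\alg_{S_e}$ and commute with $\alg_S$ whenever
$S \cap S_e = \emptyset$. We take $J = J_{\mathrm{int}} \sqcup I$, where
the index $i \in I$ labels an on-site term, with $S_i = \{ i \}$. No bound
is imposed on the on-site terms.

\begin{theorem}\label{thm:local}
A local family such that
\[
\sup_{i \in I} \sum_{e \in J_{\mathrm{int}} : \, i \in S_e}
|S_e| \bigl( \| h_e \| + \| l_e \|^2 \bigr) < \infty
\]
is regular on $\alg_0$. Hence it generates a unique flow on $\alg$.
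\end{theorem}
\begin{proof}
We apply the Lieb--Robinson argument for dissipative dynamics
\cite{NVZ11} on $\alg \haaten \alg$ rather than on $\alg$. Condition
\eqref{eqn:summable} is clear. With $c_e$ as in
Notation~\ref{not:family}, let
$\kappa := \sup_i \sum_{e \in J_{\mathrm{int}} : \, i \in S_e} |S_e| c_e$.

Let $\mathsf{H}_S$ be the closure of $\alg_S \algten \alg_S$ in
$\alg \haaten \alg$. The operator $\cL_e$ leaves $\mathsf{H}_S$ invariant
if $S_e \subseteq S$, and it vanishes there if
$S_e \cap S = \emptyset$. Hence $\cL$ is bounded on
$\alg_S \algten \alg_S$, and $\overline{\cL}$ is given on $\mathsf{H}_S$
by the same series. Moreover $\cL_e$ and $\cL_{e'}$ commute if their
supports are disjoint.

For $e, e' \in J_{\mathrm{int}}$, let $M_{e,e'} := c_e$ if $S_e$ meets
$S_{e'}$, and $M_{e,e'} := 0$ otherwise. Since
$\sum_e |S_e| M_{e,e'} \le \kappa |S_{e'}|$, the matrix $M$ is a positive
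operator of norm at most $\kappa$ on the space $\ell$ of sequences $a$
with norm $\sum_e |S_e| |a_e| < \infty$.

Fix $u \in \alg_S \algten \alg_S$. Define $a \in \ell$ by
$a_e := c_e \| u \|$ if $S_e$ meets $S$, and $a_e := 0$ otherwise. Given
a finite set $J' \subseteq J_{\mathrm{int}}$, let
\[
S' := S \cup \bigcup_{e \in J'} S_e, \qquad
\cL' := \sum_{e \in J' \sqcup S'} \cL_e \qquad \text{and} \qquad
u(t) := \exp(t \cL') u \in \mathsf{H}_{S'}.
\]
Put $p_e(t) := \| \cL_e u(t) \|$ for $e \in J_{\mathrm{int}}$; the
function $p$ is bounded in $\ell$.

For a fixed $e \in J_{\mathrm{int}}$, write
$\cL' = \mathcal{O} + \mathcal{N} + \mathcal{R}$. Here $\mathcal{O}$
contains the on-site terms at points of $S_e$, $\mathcal{N}$ contains the
terms from $J'$ whose supports meet $S_e$, and $\mathcal{R}$ contains the
rest. Then $\mathcal{R}$ commutes with $\mathcal{O}$ and $\cL_e$, so
Lemma~\ref{lem:dissipative} gives
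\[
\| \cL_e e^{t (\mathcal{O} + \mathcal{R})} u \| \le
\| \cL_e e^{t \mathcal{O}} u \| \le a_e;
\]
note that $\mathcal{O} u = \cL_e u = 0$ if $S_e \cap S = \emptyset$.
Duhamel's formula
\[
u(t) = e^{t (\mathcal{O} + \mathcal{R})} u +
\int_0^t e^{(t-s) (\mathcal{O} + \mathcal{R})} \mathcal{N} u(s) \std s
\]
now shows that $p(t) \le a + \int_0^t M p(s) \std s$ componentwise. By
iteration, $p(t) \le e^{tM} a$.

Let $\lambda > \kappa$ and
$v := \int_0^\infty e^{-\lambda t} u(t) \std t \in \mathsf{H}_{S'}$. Then
$(\lambda - \cL') v = u$ and the on-site terms outside $S'$ annihilate
$v$, so
\[
\| (\lambda - \overline{\cL}) v - u \| \le
\sum_{e \in J_{\mathrm{int}} \setminus J'}
\bigl( (\lambda - M)^{-1} a \bigr)_e.
\]
The sequence $(\lambda - M)^{-1} a \in \ell$ does not depend on $J'$, so
the right-hand side tends to $0$ as $J'$ increases to $J_{\mathrm{int}}$.
Hence $\lambda - \cL$ has dense range.
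\end{proof}

\subsection{The quantum exclusion process}

Let $\alg$ be the CAR algebra over $\ell^2(I)$ in its Fock
representation, with generators $(b_i)_{i \in I}$, and let $\alg_S$ be
generated by $1$ and $\{ b_i : i \in S \}$. Given amplitudes
$\alpha : I \times I \to \C$ and energies $\eta : I \to \R$, take
$J_0 = J_{\mathrm{int}} = I \times I$ and
\[
l_{(i,m)} := -\alpha_{i,m} b_m^* b_i, \qquad h_{(i,m)} := 0, \qquad
l_i := 0, \qquad h_i := \eta_i b_i^* b_i.
\]
These elements are even, so the family is local. The map
\eqref{eqn:phi} is the generator of the quantum exclusion process, as in
\cite[Section~5.2]{BeW24}.

\begin{theorem}\label{thm:exclusion}
Let $I$ be countable and let $\eta$ be arbitrary.
\begin{itemize}
\item[\textup{(i)}] If
\begin{equation}\label{eqn:liggett}
\sup_{i \in I} \sum_{m \in I}
\bigl( |\alpha_{i,m}|^2 + |\alpha_{m,i}|^2 \bigr) < \infty
\end{equation}
then exactly one mapping process has the exclusion generator, and it is
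a flow.
\item[\textup{(ii)}] Let $\alpha$ be bounded, and let $j$ be an exclusion
flow given by \textup{(i)} or obtained from the growth condition of
\textup{\cite{BeW15}}. Let $\beta \in \ell^1(I \times I)$,
$h = h^* \in \alg$ and $F = F(l',h)$, where
$l'_{(i,m)} := -\beta_{i,m} b_m^* b_i$. Then $X^F$ is unitary and
$(X^F)^* j(\cdot) X^F$ is a flow.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Theorems~\ref{thm:local} and~\ref{thm:twopoint}.
In (ii) the family defining $j$ is regular, by Theorem~\ref{thm:local} or
Remark~\ref{rem:entire}, and
$\sum |\beta_{i,m}| ( |\alpha_{i,m}| + |\beta_{i,m}| ) < \infty$, so
Corollary~\ref{cor:stable} applies.
\end{proof}

\begin{remark}
The process in (ii) is that of \cite[Theorem~5.1]{BeW24}, whose
multiplicativity was left open. By uniqueness, (i) also shows that every
unital completely positive solution of the exclusion QSDE, such as those
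constructed in \cite{LiW21}, is $*$-homomorphic when \eqref{eqn:liggett}
holds.

Condition \eqref{eqn:liggett} is the standard hypothesis for the
classical exclusion process with rates $|\alpha_{i,m}|^2$
\cite[Chapters~I and~VIII]{Lig85}. For translation-invariant amplitudes
on $\Z^d$ it cannot be weakened. Indeed, if $v$ is the unit vector
describing a single particle at the origin then
$\| \delta_{(0,m)}(b_0^* b_0) v \| = |\alpha_{0,m}|$ for $m \ne 0$, so
\eqref{eqn:liggett} is necessary for $\phi(b_0^* b_0)$ to be a bounded
operator.
\end{remark}

\end{document}
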